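\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\HL}{HL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title[Transversality of Heegner divisors]{Transversality of Heegner divisors and zeros of Borcherds products}
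\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an algebraic curve in an arithmetic quotient of a domain of type IV, contained in no Heegner divisor. We prove that, with finitely many exceptions, $C$ is transversal at each of its points to the Heegner divisor of least norm through that point. For a subvariety of any dimension the exceptions are not Zariski dense. The main step is a logarithmic bound for the heights of points of tangency. We give applications to Noether--Lefschetz loci of $K3$ surfaces, to Borcherds products, and to Humbert surfaces on the Igusa quartic.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to prove a Bertini theorem for Heegner divisors. Let $L$ be an even lattice of signature $(2,n)$, let $\calD$ be the associated domain of type IV, and let $X=\calD/\Gamma$ be an arithmetic quotient. The divisor of a Borcherds product \cite{B} is a linear combination of hyperplanes $r^\perp$ with $r\in L$. To use such a product on a subvariety of $X$, one has to know with which multiplicity each hyperplane meets the subvariety. Kond\=o \cite{K} obtained modular forms on the Igusa quartic, with zeros on Humbert surfaces, by restricting Borcherds products from a domain of dimension four. In his case the subvariety is linear, so that every hyperplane not containing it is transversal to it, and the multiplicities come from lattice theory. A general subvariety can be tangent to Heegner divisors. Already a curve meets these divisors in a dense set of points (see Tayou \cite{T} for their distribution), and we ask how many of them are points of tangency.

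We prove the following statement (Corollary \ref{shortest}). \emph{Let $S\subset X$ be an irreducible complex algebraic subvariety contained in no Heegner divisor. Then $S$ has a dense Zariski open subset at each point of which $S$ is transversal to $r^\perp$, where $r$ is any shortest nonzero vector whose hyperplane passes through the point.} In particular, a curve is tangent to a Heegner divisor at only finitely many points lying on a single hyperplane. It follows that in a non-isotrivial family of $K3$ surfaces over a curve, the Noether--Lefschetz locus is reduced at all but finitely many of the points where the Picard number jumps by one (Corollary \ref{K3}). Theorem \ref{main} is a stronger, quantitative form of the statement.

At a point lying on two different hyperplanes, a long vector may still be tangent. The Zilber--Pink conjecture predicts that a Hodge generic curve has only finitely many such points. We do not prove this, and so we do not prove in general that the set of all tangencies is finite. We show that on such a curve the number of points of tangency with vectors of norm at most $R$ is $O((\log R)^\eps)$ for every $\eps>0$ (Theorem \ref{log}). The set of all tangencies is finite for curves not defined over $\Qbar$, and for curves on the Igusa quartic through a $0$-dimensional cusp (Corollary \ref{igusa}).

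The closest earlier results concern algebraic groups. Corvaja, Demeio, Masser, Zannier \cite{CDMZ} and Ulmer, Urz\'ua \cite{UU} proved that a non-torsion section of a non-isotrivial elliptic surface is tangent to the torsion multisections at only finitely many points. March\'e, Maurin \cite{MM} treated curves in tori, and Ottolini \cite{O} curves in abelian schemes. For an elliptic surface, even the tangencies with all leaves of the real Betti foliation are finite in number. Here the situation is different: if $n\geq 3$, then at every point of a curve some real hyperplane is tangent, so the finiteness depends on the rationality of $r$. For Hodge loci, Baldi, Klingler, Ullmo \cite{BKU} control atypical components of positive dimension. Isolated points require a height bound, which has been available under extra hypotheses on the curve, such as asymmetry (Habegger, Pila \cite{HP}) or degeneration (Daw, Orr \cite{DO}).

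We follow the strategy of Pila and Zannier \cite{PZ}. The new ingredient is that tangency itself gives a height bound, with no hypothesis on $S$ (Proposition \ref{height}). A vector $r$ defines an endomorphism of the Kuga--Satake variety, and its differential is an integral vector of small length. If $r$ is tangent, this vector lies in the kernel of the Kodaira--Spencer map. That kernel is seminegative, as was shown by Griffiths and Zuo \cite{Zu}, and a negative bundle has no small integral vectors over points of large height. To pass from seminegativity to bigness we use an Ax--Schanuel theorem, in the same way as it is used for the Betti form in the height inequality of Dimitrov, Gao, Habegger \cite{DGH}.

The sections are arranged as follows. In \S\ref{prelim} we fix notation, and in \S\ref{KS} we collect what we need about Kuga--Satake varieties. Section \ref{mono} treats the monodromy and the curvature of the bundle of tangent hyperplanes. We bound the heights of points of tangency in \S\ref{heights} and their number in \S\ref{counting}. The main theorem is proved in \S\ref{trans}. The last section deals with curves and with the Igusa quartic.

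\section{Preliminaries}\label{prelim}

Let $L$ be an even lattice of signature $(2,n)$ with $n\geq1$, and put $V=L\otimes\bbQ$. Let $\calD$ be a connected component of
$$\{[\omega]\in\bbP(V_\bbC)\ :\ \la\omega,\omega\ra=0,\ \la\omega,\bar\omega\ra>0\}.$$
Let $\Gamma$ be a subgroup of finite index in ${\rm O}(L)$ preserving $\calD$, and let $\pi:\calD\to X=\calD/\Gamma$ be the projection.

A point $z=[\omega]$ defines a Hodge structure on $V$ with $F^2=\bbC\omega$, $F^1=\omega^\perp$ and $H^{1,1}=\{\omega,\bar\omega\}^\perp$. The Hermitian form
$$(a\,|\,b)=-\la a,\bar b\ra$$
is positive definite on $H^{1,1}\cong F^1/F^2$ and negative on $F^2$. We put
$$N_z=L\cap\omega^\perp,\qquad m(r)=-\la r,r\ra,$$
and we call $m(r)$ the {\it norm} of $r$. A nonzero vector of $N_z$ has norm at least $2$. For $r\in L$ with $m(r)>0$, the image in $X$ of the hyperplane $r^\perp\subset\calD$ is called a {\it Heegner divisor}.

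\subsection{Definition}\label{tangent}
Let $S\subset X$ be an irreducible algebraic subvariety of dimension $d$, and let $z=[\omega]$ be a smooth point of $\pi^{-1}(S)$. We denote by $T_z\subset V_\bbC$ the tangent space of the affine cone over $\pi^{-1}(S)$. It has dimension $d+1$, and $\omega\in T_z\subset\omega^\perp$. A nonzero vector $r\in L$ is {\it tangent} at $z$ if $\la r,T_z\ra=0$. This means that $z\in r^\perp$ and that $r^\perp$ is not transversal to $\pi^{-1}(S)$ at $z$. In this case we also say that $r$ is tangent at $\pi(z)$.

\medskip
{\it Throughout the paper, $S$ is contained in no Heegner divisor.} This is no real restriction, since one can replace $L$ by the orthogonal complement of the vectors whose hyperplanes contain a given component of $\pi^{-1}(S)$. We write $f\ll g$ if $f\leq cg$ for a constant $c$ independent of the points and vectors under consideration.

Choose an open semi-algebraic Siegel set adapted to a Witt decomposition of $V$. A union $\calF$ of finitely many of its rational translates satisfies $\pi(\calF)=X$. For $z\in\calD$, let $\la\,,\ra_z$ be the positive definite form on $V_\bbR$ obtained by changing the sign of $\la\,,\ra$ on $H^{1,1}\cap V_\bbR$. For each of the translates there is a basis $(b_i)$ of $V$ such that
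\begin{equation}\label{reduced}
\sum_j a_j^2\la b_j,b_j\ra_z\ll\la a,a\ra_z,\qquad |\la b_i,b_j\ra_z|\ll\la b_j,b_j\ra_z
\end{equation}
for all $z$ in the translate and all $a=\sum a_jb_j\in V_\bbR$ (Borel \cite{Bo}). The map $\pi|_\calF$ is definable in the o-minimal structure $\bbR_{\rm an,exp}$ (Klingler, Ullmo, Yafaev \cite{KUY}). This structure has analytic cell decomposition \cite{DM}, and the word {\it definable} will always refer to it. We fix a Euclidean norm $|\cdot|$ on $V_\bbR$.

\subsection{Lemma}\label{size}
{\it If $z\in\calF$ and $r\in N_z$, then $|r|\ll m(r)$.}
\begin{proof}
Write $r=\sum r_jb_j$. The $r_j$ are rational numbers with bounded denominators, so $|r_j|\ll r_j^2$. We have $\la r,a\ra=-\la r,a\ra_z$ for all $a$. Hence (\ref{reduced}) gives
$$|\la r,b_i\ra|\leq\sum_j|r_j|\,|\la b_j,b_i\ra_z|\ll\sum_jr_j^2\la b_j,b_j\ra_z\ll m(r)$$
for every $i$.
\end{proof}

\section{Kuga--Satake varieties}\label{KS}

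Our main theorem depends only on the commensurability class of $\Gamma$. Until it is stated, we therefore assume that $\Gamma$ is neat and that $X$ is a connected component of a Shimura variety for ${\rm GSpin}(V)$. We recall some standard facts (\cite{MP}, \S\S3, 5 and \cite{AGHM}, \S2).

The variety $X$ is smooth and is defined over a number field $k\subset\bbC$. It carries a polarized abelian scheme $A\to X$ over $k$. The first homology of a fiber is the Clifford algebra $C(L)$, in which $ab+ba=-\la a,b\ra$. If $x=\pi(z)$, then left multiplication by $r\in N_z$ is an endomorphism $\phi_r$ of $A_x$, fixed by the Rosati involution, with $\phi_r^2=m(r)/2$. Endomorphisms of this form are called {\it special}, and this property is preserved by $\Aut(\bbC/k)$. For each $m$, the pairs $(x,\phi_r)$ with $m(r)=m$ form a smooth $k$-scheme $Z(m)$. The map $Z(m)\to X$ is finite and unramified, and its local branches are the images of the hyperplanes $r^\perp$.

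Clifford multiplication also induces a map of algebraic vector bundles
\begin{equation}\label{iota}
\iota:F^1/F^2\longrightarrow\calE=\End(\Lie A),\qquad \iota(r)=d\phi_r\quad(r\in N_z).
\end{equation}
The polarization gives Hermitian metrics on $\Lie A$ and on $\calE$, which we call the {\it Hodge metrics}. For $a\in H^{1,1}$, the adjoint of $\iota(a)$ is $\iota(\bar a)$. Taking the trace of the Clifford relation, we get
\begin{equation}\label{isometry}
\|\iota(a)\|^2=\tfrac12(\dim A_x)\,(a\,|\,a).
\end{equation}

We fix a logarithmic Weil height $h\geq1$ on $X(\Qbar)$ attached to a projective embedding of the Baily--Borel compactification.

\subsection{Lemma}\label{MW}
{\it There is a constant $\kappa\geq1$ such that, for $x=\pi(z)\in X(\Qbar)$, the space $N_z\otimes\bbQ$ is spanned by vectors $s\in N_z$ with}
$$m(s)\ll\max\{h(x),[k(x):k]\}^\kappa.$$
\begin{proof}
The Faltings height of $A_x$ is $\ll h(x)$ (\cite{FC}, Chap.~V, \S4). By Masser and W\"ustholz \cite{MW} (see also \cite{GR}), the discriminant of $\End(A_{x,\Qbar})$ for the Rosati form is bounded polynomially in this height and in $[k(x):\bbQ]$. The Rosati form is integral and positive definite. By Minkowski's second theorem, $\End(A_{x,\Qbar})\otimes\bbQ$ is therefore spanned by endomorphisms whose Rosati norms satisfy a bound of the same kind.

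Let $p:\End(C(V))\to V$ be the orthogonal projection for the trace form. It is equivariant under ${\rm GSpin}(V)$, hence a morphism of Hodge structures. So it maps $\End(A_x)\otimes\bbQ$ onto $N_z\otimes\bbQ$. By equivariance, its operator norm for the Hodge metrics does not depend on $z$. Finally, a fixed integer multiple of $p$ maps $\End(C(L))$ into $L$.
\end{proof}

The next lemma will reduce the main theorem to varieties over $\Qbar$.

\subsection{Lemma}\label{descent}
{\it Let $S'$ be the smallest closed subvariety of $X$ defined over $\Qbar$ and containing $S$. On a dense Zariski open subset of $S$, every vector tangent for $S$ is tangent for $S'$.}
\begin{proof}
We may assume that $S$ is smooth and lies in the smooth locus of $S'$. Let $\delta$ be a derivation of $\bbC$ over $\Qbar$. For a complex point $y$ of a $\Qbar$-variety, the rule $f\mapsto\delta(f(y))$ on functions defined over $\Qbar$ gives a tangent vector $\delta(y)$. This is functorial for $\Qbar$-morphisms. Applying it to $Z(m)\to X$, we see that $\delta(x)$ is tangent to every branch of every Heegner divisor through $x$.

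Let $f=\sum c_jf_j$ vanish on $S$, where $c_j\in\bbC$ and the $f_j$ are defined over $\Qbar$. For $x\in S$ we have
$$df(\delta(x))=-\sum\delta(c_j)f_j(x).$$
Hence $x\mapsto\delta(x)$ induces a regular section of $TS'|_S/TS$. The variety $S$ contains a point which is generic for $S'$ over $\Qbar$, and at such a point the vectors $\delta(x)$ fill $T_xS'$. So these sections generate $TS'|_S/TS$ on a dense open subset. There $T_xS'$ is spanned by $T_xS$ and the $\delta(x)$, and the lemma follows.
\end{proof}

\section{Monodromy and tangent hyperplanes}\label{mono}

In \S\S\ref{mono}--\ref{counting} we replace $S$ by its smooth locus, and we fix a connected component $\widetilde S$ of $\pi^{-1}(S)$. We assume that some vector is tangent at some point, since otherwise the main theorem is empty. In particular $d\geq1$.

By a {\it special subset} of $S$ we mean its intersection with a special subvariety of $X$ not containing it. There are countably many special subsets, and they are defined over $\Qbar$ if $S$ is. Their union is the Hodge locus $\HL(S)$, where the Mumford--Tate group is smaller than at a very general point.

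At a very general point of $\widetilde S$ we have $N_z=0$, so the Hodge structure $V$ is irreducible. By Zarhin \cite{Za}, its endomorphism algebra $E$ is a totally real field or a CM field. The adjoint involution on $E$ is complex conjugation, and the Hodge group is $\SO_E(V)$ or ${\rm U}_E(V)$ respectively. The field $E$ acts by Hodge endomorphisms at every point of $\widetilde S$.

Let $U\subset V_\bbC$ be the eigenspace of $E$ containing the periods $\omega$ of $\widetilde S$, and put
$$W=\overline U,\qquad e=\dim W.$$
Thus $W=U$ if $E$ is totally real. The form $\la\,,\ra$ pairs $U$ perfectly with $W$ and trivially with the other eigenspaces. Let $r_W$ denote the component in $W$ of $r\in V_\bbC$. Then $\la r,a\ra=\la r_W,a\ra$ for $a\in U$, and $T_z\subset U$ for $z\in\widetilde S$. We put
$$\widehat\calK_z=\{w\in W\ :\ \la w,T_z\ra=0\},\qquad\dim\widehat\calK_z=e-d-1,$$
and we let $\calK_z$ be the image of $\widehat\calK_z$ in $F^1/F^2$. If $r$ is tangent at $z\in\widetilde S$, then
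\begin{equation}\label{rW}
0\neq r_W\in\widehat\calK_z\cap H^{1,1}.
\end{equation}
Here $r_W\neq0$ because $\widetilde S\not\subset r^\perp$.

\subsection{Lemma}\label{big}
{\it The monodromy group of $S$ preserves $W$. Its Zariski closure $G$ in $\GL(W)$ is $\SO(W)$ if $E$ is totally real and $\SL(W)$ otherwise. Every irreducible subvariety of $S$ of positive dimension which is not contained in $\HL(S)$ has Zariski dense monodromy in $G$.}
\begin{proof}
The monodromy group normalizes $E$. Since $\Gamma$ is neat, it centralizes $E$. The determinant over $E$ of each of its elements is a root of unity, hence is $1$. So $G$ is contained in $\SO(W)$ or $\SL(W)$ respectively.

By (\ref{rW}) we have $e\geq d+2$. If $E$ is totally real, then $\widehat\calK_z$ also contains $\omega$, so $e\geq d+3$. By the theorem of Deligne and Andr\'e \cite{A}, the connected algebraic monodromy group is normal in the derived group of the generic Hodge group. It is nontrivial because the period map is not constant. The derived group is almost simple over $\bbQ$ unless $E$ is totally real and $e=4$. Outside this case we obtain all the assertions, because a subvariety not contained in $\HL(S)$ has the same generic Hodge group as $S$.

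In the remaining case $d=1$, and $\widetilde S$ lies in $\calD\cap\bbP(U)$, a product of two discs. Suppose that $G\neq\SO(W)$. By normality, a subgroup of finite index in the monodromy group acts trivially on one of the discs. The projection to that disc is a bounded holomorphic function on a finite cover of $S$, so it is constant. Then $\widetilde S$ lies in a projective line, and a hyperplane tangent to it contains it. This contradicts our assumptions.
\end{proof}

Thus $W$ defines a flat algebraic bundle on $S$ with regular singularities, and $\widehat\calK$ and $\calK$ are algebraic vector bundles on $S$. The group $G$ has an open orbit in $\bbP(W)$. If $G=\SO(W)$, there is one more orbit, the quadric of isotropic lines. We use the following Ax--Schanuel theorem.

\subsection{Theorem}\label{AS}(Bl\'azquez-Sanz, Casale, Freitag, Nagloo \cite{BCFN}, Theorem A; see also \cite{BT})
{\it Let $G$ be a connected semisimple group, and let $P\to S$ be an algebraic principal $G$-bundle with a flat connection which has regular singularities and Zariski dense monodromy. Let $Z\subset P$ be an algebraic subvariety, and let $Q$ be an irreducible analytic component of the intersection of $Z$ with a horizontal leaf. If $\dim Z<\dim Q+\dim G$, then the image of $Q$ lies in a closed subvariety of $S$ whose monodromy is not Zariski dense in $G$.}

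\subsection{Lemma}\label{arc}
{\it Let $(z(t),w(t))$ be a real analytic arc in $\widetilde S\times(W\setminus\{0\})$ such that $z(t)$ is not constant and $w(t)\in\widehat\calK_{z(t)}$. Assume that $[w(t)]$ is constant, or that it lies in an algebraic curve in the open orbit of $\bbP(W)$. Then the Zariski closure of the arc $\pi(z(t))$ in $S$ is contained in $\HL(S)$.}
\begin{proof}
Let $\Sigma$ be the point or curve containing $[w(t)]$, and let $O$ be the orbit containing $\Sigma$. In both cases $\dim O-\dim\Sigma\geq e-2$.

Let $P\to S$ be the $G$-bundle of frames of the flat bundle defined by $W$. Let $Z\subset P$ be the Zariski closure of the set of frames $g$ over points $x$ such that $g\Sigma$ meets $\bbP(\widehat\calK_x)$. To specify such a frame we choose $x$, a point of $\Sigma$, a point of $\bbP(\widehat\calK_x)$, and a frame carrying the first point to the second. Hence
$$\dim Z\leq d+\dim\Sigma+(e-d-2)+(\dim G-\dim O)\leq\dim G.$$
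The flat trivialization over $\widetilde S$ lifts the arc to the intersection of $Z$ with a horizontal leaf. So a subarc lies in a component $Q$ of this intersection with $\dim Q\geq1$. By Theorem \ref{AS} and Lemma \ref{big}, the subarc maps into a closed subvariety contained in $\HL(S)$. By analytic continuation, so does the whole arc.
\end{proof}

Let $\bbP(\calK)\to S$ be the bundle of lines in $\calK$. The form $(\,|\,)$ gives a metric on the tautological bundle $\calO(-1)$. We denote by $\Theta$ the curvature form of its dual $\calO(1)$.

\subsection{Proposition}\label{curvature}
{\it The form $\Theta$ is semipositive. If $Y\subset\bbP(\calK)$ is an irreducible algebraic subvariety dominating $S$, then $\Theta|_Y$ is positive definite at some smooth point of $Y$.}
\begin{proof}
A small holomorphic disc in $\bbP(\calK)$ is given by holomorphic maps $z(t)=[\omega(t)]$ and $w(t)\in\widehat\calK_{z(t)}\setminus\bbC\omega(t)$. Let $u(t)$ be the component of type $(1,1)$ of $w(t)$. It is nonzero, it lies in $\widehat\calK_{z(t)}$, and it differs from $w$ by a multiple of $\omega$. Hence $u_{\bar t}\in\bbC\omega$. Differentiating $\la u,\omega\ra=\la u,\bar\omega\ra=0$ with respect to $t$, and using $\omega_t\in T_{z(t)}$, we find that $u_t\in H^{1,1}$.

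Put $\nu=(u\,|\,u)$. Since $(u_{\bar t}\,|\,u)=0$, we have $\nu_t=(u_t\,|\,u)$ and $(u_{t\bar t}\,|\,u)=-(u_{\bar t}\,|\,u_{\bar t})$. Therefore
$$\frac{\partial^2\log\nu}{\partial t\,\partial\bar t}
=\frac{-(u_{\bar t}\,|\,u_{\bar t})}{\nu}+\frac{(u_t\,|\,u_t)\,\nu-|(u_t\,|\,u)|^2}{\nu^2}.$$
Both terms are non-negative, which proves the first assertion. Suppose that $\Theta$ vanishes on the disc. Then $u$ is holomorphic and $u_t\in\bbC u$, so $[u(t)]\in\bbP(W)$ is constant. If the disc is not constant, it follows that $z(t)$ is not constant. By Lemma \ref{arc} the disc then lies over $\HL(S)$.

Now assume that $\Theta|_Y$ is degenerate at every smooth point. On a non-empty analytic open set where its rank is constant, the kernel of this closed $(1,1)$-form defines a foliation with complex leaves of positive dimension. So this open set lies over $\HL(S)$. But the preimage of $\HL(S)$ is a countable union of proper subvarieties of $Y$. This is impossible.
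\end{proof}

\section{Heights of points of tangency}\label{heights}

\subsection{Proposition}\label{height}
{\it Assume that $S$ is defined over $\Qbar$. There is a proper closed subset $B\subset S$, defined over $\Qbar$, such that
$$h(x)\ll\log m(r)$$
whenever $r$ is tangent at a point $x\in S(\Qbar)\setminus B$.}
\begin{proof}
We may enlarge $k$ and replace $S$ by a finite \'etale cover of a dense open subset. Proposition \ref{curvature} remains true on such a cover. By Gabber's lemma \cite{De} and resolution of singularities, we may then assume that $A|_S$ extends to a semi-abelian scheme over a flat projective $\calO_k$-scheme, whose generic fiber $\overline S$ is a smooth compactification of $S$ with normal crossing boundary. This extends $\calE$ to a vector bundle on the integral model. Let $h'\geq2$ be an ample height on $\overline S$. As $h\ll h'$, it is enough to bound $h'$.

For each complex embedding of $k$, choose a smooth metric $\|\cdot\|_0$ on $\calE$ over $\overline S$, and a local height function $\ell\geq2$ for the boundary divisor. The Hodge metric has logarithmic singularities (\cite{Mu}, Theorem 3.1 and \cite{FC}, Chap.~V, VI). That is, for some constant $c$,
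\begin{equation}\label{growth}
\bigl|\log\|a\|-\log\|a\|_0\bigr|\leq c\log\ell(x)\qquad(0\neq a\in\calE_x).
\end{equation}
Let $\bbP(\calE)\to\overline S$ be the bundle of lines in $\calE$. By (\ref{iota}) and (\ref{isometry}) we regard $\bbP(\calK)$ as a closed subvariety of $\bbP(\calE)|_S$ over $\bbC$. Then $\Theta$ is the curvature of the Hodge metric on $\calO(1)$.

\smallskip
{\it Step 1.} A height $h_1$ on $\bbP(\calE)$ for $\calO(1)$ is given by
$$h_1([a])=\frac1{[F:\bbQ]}\sum_v\log\|a\|_v\qquad(x\in S(F),\ 0\neq a\in\calE_x).$$
Here $v$ runs over the finite places and the complex embeddings of the number field $F$. We use the integral structure at the former and $\|\cdot\|_0$ at the latter.

Let $r$ be tangent at a point $z\in\widetilde S$ above $x\in S(\Qbar)$. By (\ref{rW}) it defines a point $y=[\iota(r_W)]$ of $\bbP(\calK)$. We claim that $y$ is an algebraic point of $\bbP(\calE)$ and that
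\begin{equation}\label{upper}
h_1(y)\leq\tfrac12\log m(r)+O(\log h'(x)).
\end{equation}
A nonzero multiple of the projection $V_\bbC\to W$ has the form $\sum c_j\alpha_j$, where the $c_j$ are fixed algebraic integers and the $\alpha_j$ are fixed elements of $E$ preserving $L$. We have $\alpha_jr\in N_z$. Moreover $m(\alpha_jr)\ll m(r)$, because the eigenspaces of $E$ are orthogonal for $(\,|\,)$. Thus $y$ is represented by
$$a=\sum c_j\,d\phi_{\alpha_jr}.$$
Choose $F$ so that $x$, the $c_j$ and all endomorphisms of $A_x$ are defined over $F$.

The pull-back of the semi-abelian scheme to $\calO_F$ is the identity component of the N\'eron model of $A_x$, and endomorphisms extend to it. Hence $\|a\|_v\leq1$ at every finite place. At a complex embedding $\sigma$, the squared Hodge norm of the differential of an endomorphism $\phi$ is half the trace of $\phi\phi^\dagger$ on homology, where $\dagger$ is the Rosati involution. This number does not depend on $\sigma$. Hence $\|a^\sigma\|^2\ll m(r)$ for all $\sigma$, and (\ref{growth}) gives
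$$h_1(y)\leq\tfrac12\log m(r)+\frac c{[F:\bbQ]}\sum_\sigma\log\ell(x^\sigma)+O(1).$$
The average of the $\ell(x^\sigma)$ is at most the height of $x$ for the boundary divisor plus a constant, so it is $\ll h'(x)$. Now (\ref{upper}) follows from the concavity of the logarithm.

\smallskip
{\it Step 2.} Let $Y\subset\bbP(\calK)$ be an irreducible closed subvariety dominating $S$, and let $\overline Y$ be its closure in $\bbP(\calE)$. We show that $\calO(1)$ is big on $\overline Y$.

Pass to a resolution of $\overline Y$, and let $a$ be a local frame of $\calO(-1)$. By Proposition \ref{curvature}, the function $\log\|a\|^2$ is plurisubharmonic over $S$. By (\ref{growth}) it is $o(\log|f|^{-1})$ as $f\to0$, where $f$ is a local equation of the boundary. So it extends to a plurisubharmonic function across the boundary. Thus $c_1(\calO(1))$ contains a closed positive current which equals $\Theta$ over $S$. The volume of a line bundle is at least the integral of the top power of the absolutely continuous part of such a current (Boucksom \cite{Bou}, Theorem 1.2). This integral is positive by Proposition \ref{curvature}.

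\smallskip
{\it Step 3.} Let $Y$ be an irreducible closed $\Qbar$-subvariety of $\bbP(\calE)|_S$ contained in $\bbP(\calK)$. By induction on $\dim Y$, we prove the proposition for those pairs $(x,r)$ whose point $y$ lies in $Y$.

If $Y$ does not dominate $S$, we put the closure of its image into $B$. Otherwise, by Step 2 and Kodaira's lemma, we have $h'(x)\leq c'h_1(y)+O(1)$ outside a proper closed $\Qbar$-subset of $Y$, for some $c'>0$. Together with (\ref{upper}), this gives
$$h'(x)\ll\log m(r)+\log h'(x),$$
and hence $h'(x)\ll\log m(r)$. The induction hypothesis applies to the components of the excluded subset.

It remains to take for $Y$ the components of the Zariski closure of the set of all the points $y$.
\end{proof}

\section{Counting points of tangency}\label{counting}

Put $\calF_S=\calF\cap\pi^{-1}(S)$. We call an arc $(a(t),z(t))$ in $\bbR^N\times\calF_S$ {\it admissible} if it is real analytic, $z(t)$ is not constant, and $a(t)$ lies in a real algebraic set of dimension at most one.

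\subsection{Lemma}\label{PW}
{\it Let $\Omega\subset\bbR^N\times\calF_S$ be definable. Assume that for each admissible arc in $\Omega$, the Zariski closure of $\pi(z(t))$ in $S$ is contained in $\HL(S)$. Then for every $\eta>0$ there is a finite union $B$ of special subsets such that}
$$\#\{z\ :\ \pi(z)\notin B,\ (a,z)\in\Omega\text{ for some }a\in\bbZ^N\text{ with }|a|\leq R\}\ll R^\eta\qquad(R\geq1).$$
\begin{proof}
Let $\Omega_0$ be the set of $(a,z)\in\Omega$ such that $z$ is not isolated in the fiber $\Omega_a$. By curve selection, such a point is the limit of an admissible arc in $\Omega$ with constant first coordinate. So the image $B_0$ of $\Omega_0$ in $S$ is a definable subset of $\HL(S)$. The complement $\Omega\setminus\Omega_0$ has finite fibers over $\bbR^N$. It is therefore a finite union of graphs of continuous definable maps $\xi_i:D_i\to\calF_S$.

We apply Pila's form of the Pila--Wilkie theorem (\cite{P}, Theorem 3.6). It gives finitely many definable families of {\it blocks} in $D_i$, such that the integral points of $D_i$ with $|a|\leq R$ lie in $O(R^\eta)$ of these blocks. A block is a connected definable set which is open in a semi-algebraic set. In particular, any two of its points are joined in it by a semi-algebraic path.

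Let $B_1$ be the union of the sets $\pi(\xi_i(D))$, where $D$ runs over the blocks of these families on which $\xi_i$ is not constant. It is definable. We claim that $B_1\subset\HL(S)$. Given $a\in D$, choose a semi-algebraic path $\gamma$ in $D$, starting at $a$, along which $\xi_i$ is not constant. Let $[0,t_0]$ be the largest initial interval on which $\xi_i\circ\gamma$ is constant. For small $\delta>0$, the arc $(\gamma,\xi_i\circ\gamma)$ is admissible on $(t_0,t_0+\delta)$, and its second coordinate tends to $\xi_i(a)$ as $t\to t_0$. This proves the claim.

Each of the other blocks contributes only one point $z$. So the required bound holds outside $B_0\cup B_1$. This set is a finite union of connected real analytic cells, and each cell is covered by the countably many special subsets. By Baire's theorem and analytic continuation, each cell lies in one of them.
\end{proof}

\subsection{Proposition}\label{count}
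{\it For every $\eta>0$ there is a finite union $B$ of special subsets such that the number of points of $S\setminus B$ at which some vector of norm at most $R$ is tangent is $O(R^\eta)$.}
\begin{proof}
Let $\Omega$ be the set of $(r,z)\in V_\bbR\times\calF_S$ such that $\la r,T_z\ra=0$ and $r^\perp$ contains no neighborhood of $z$ in $\calF_S$. It is definable. By Lemma \ref{size}, each point to be counted comes from a pair $(r,z)\in\Omega$ with $r\in L$ and $|r|\ll R$. So it is enough to check the hypothesis of Lemma \ref{PW}.

Let $(r(t),z(t))$ be an admissible arc in $\Omega$. After applying an element of $\Gamma$, we may assume that $z(t)\in\widetilde S$. Then $w(t)=r(t)_W$ is a nonzero vector of $\widehat\calK_{z(t)}\cap H^{1,1}$, and $[w(t)]$ lies in a complex algebraic set of dimension at most one. If $E$ is totally real, then $w(t)$ is real, and hence it is not isotropic. Thus in every case $[w(t)]$ lies in the open orbit, and Lemma \ref{arc} applies.
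\end{proof}

\section{Transversality}\label{trans}

From now on $\Gamma$ is again arbitrary.

\subsection{Theorem}\label{main}
{\it Let $S\subset\calD/\Gamma$ be an irreducible complex algebraic subvariety contained in no Heegner divisor, and let $\eps>0$. There is a dense Zariski open subset $S_\eps\subset S$, over which $\pi^{-1}(S)$ is smooth, with the following properties.}

(1) {\it The number of points of $S_\eps$ at which some vector of norm at most $R$ is tangent is $O(R^\eps)$. All these points are algebraic.}

(2) {\it If $r$ is tangent at a point $z$ above $S_\eps$, then $N_z\otimes\bbQ$ is spanned by vectors $s\in N_z$ with $m(s)\leq m(r)^\eps$.}

(3) {\it If $S$ is not defined over $\Qbar$, then no vector is tangent at any point of $S_\eps$.}
\begin{proof}
The assertions are unchanged when we pass to a commensurable group and to the corresponding subvarieties. So let $X$ be as in \S\ref{KS}.

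First assume that $S$ is defined over $\Qbar$. Put $\eta=\eps/(2\kappa)$, with $\kappa$ as in Lemma \ref{MW}. Remove from $S$ its singular locus and the closed subsets given by Propositions \ref{height} and \ref{count}. After enlarging $k$, the resulting open set $S_\eps$ is defined over $k$.

Let $\Sigma_m$ be the set of points of $S_\eps$ at which a vector of norm $m$ is tangent. It is the image of a closed $k$-subscheme of $Z(m)\times_XS_\eps$, so it is stable under $\Aut(\bbC/k)$. By Proposition \ref{count} it has $O(m^\eta)$ elements. Hence every $x\in\Sigma_m$ is algebraic, and
$$[k(x):k]\ll m^\eta.$$
Together with Proposition \ref{count}, this proves (1). By Proposition \ref{height} we also have $h(x)\ll\log m\ll m^\eta$. Lemma \ref{MW} now shows that $N_z\otimes\bbQ$ is spanned by vectors of $N_z$ of norm $\ll m^{\eps/2}$. This gives (2) when $m$ exceeds a constant $m_0$. To obtain it in general, we remove the finite sets $\Sigma_m$ with $m\leq m_0$. The set $S_\eps$ is still defined over $\Qbar$.

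Now assume that $S$ is not defined over $\Qbar$, and let $S'$ be as in Lemma \ref{descent}. The complement of $S'_\eps$ in $S'$ is defined over $\Qbar$, so it does not contain $S$. By Lemma \ref{descent} and assertion (1) for $S'$, all points of tangency in a dense open subset of $S$ are algebraic. The algebraic points of $S$ are not Zariski dense. Removing their closure, we obtain (3), and then (1) and (2) are empty.
\end{proof}

\subsection{Corollary}\label{shortest}
{\it There is a dense Zariski open subset $S^\circ\subset S$ with the following property. If $z$ lies above $S^\circ$ and $r$ is a shortest nonzero vector of $N_z$, then $r^\perp$ is transversal to $\pi^{-1}(S)$ at $z$. In particular, no vector is tangent at a point $z$ above $S^\circ$ for which $N_z$ has rank one.}
\begin{proof}
Take $S^\circ=S_{1/2}$. If $r$ were tangent, then $N_z$ would contain a nonzero vector of norm at most $m(r)^{1/2}<m(r)$.
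\end{proof}

\section{Curves, $K3$ surfaces and the Igusa quartic}\label{curves}

In this section $S$ is a curve, so that $S\setminus S^\circ$ is finite. The first consequence is immediate. Note that its exceptional set is the same for all automorphic forms.

\subsection{Corollary}\label{products}
{\it Let $\Psi$ be a Borcherds product on $\calD$, or any meromorphic automorphic form whose divisor is a linear combination of hyperplanes $r^\perp$ with $r\in L$. Let $z$ be a point above $S^\circ$ with $N_z=\bbZ r$. Then the order at $z$ of the restriction of $\Psi$ to $\pi^{-1}(S)$ equals the multiplicity of $r^\perp$ in the divisor of $\Psi$.}

\subsection{Corollary}\label{K3}
{\it Let $\{Y_t\}_{t\in C}$ be a smooth projective family of $K3$ surfaces over a smooth connected complex algebraic curve, with non-constant period map and generic Picard number $\rho$. For all but finitely many $t$ with $\rho(Y_t)>\rho$, some line bundle on $Y_t$ does not extend to the first order neighborhood of $Y_t$. If moreover $\rho(Y_t)=\rho+1$, then the Noether--Lefschetz locus of every divisor class outside the generic Picard lattice is reduced at $t$.}
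\begin{proof}
Let $L\subset H^2(Y_t,\bbZ)$ be the orthogonal complement of the generic Picard lattice. After a finite \'etale base change, we have an algebraic period map $C\to\calD/\Gamma$ with $\Gamma$ neat. The closure $S$ of its image lies in no Heegner divisor. Outside a finite set, the period map is \'etale onto an open subset of $S^\circ$.

The obstruction to extending a line bundle of class $r$ to first order is the cup product of $r$ with the Kodaira--Spencer class. It vanishes if and only if $\la r,T_z\ra=0$. So the first assertion follows from Corollary \ref{shortest}. The obstruction is additive in $r$ and vanishes on the generic Picard lattice, which is primitive. If $\rho(Y_t)=\rho+1$, it therefore vanishes on no other divisor class.
\end{proof}

We call $S$ {\it Hodge generic} if its generic Hodge group is $\SO(V)$, that is, if $E=\bbQ$. For such a curve we can bound the number of all points of tangency.

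\subsection{Theorem}\label{log}
{\it Let $S$ be a Hodge generic curve and let $\eps>0$. The number of points of $S$ at which some vector of norm at most $R$ is tangent is $O((\log R)^\eps)$ for $R\geq2$.}
\begin{proof}
We may assume that $X$ is as in \S\ref{KS} and that $S$ is as in \S\ref{mono}. By Theorem \ref{main}~(3), we may also assume that $S$ is defined over $k$. By Corollary \ref{shortest}, it is enough to consider points $x=\pi(z)$ for which $N_z$ has rank at least two. For such a point, let $\mu(x)$ be the least number such that $N_z$ contains two independent vectors of norm at most $\mu(x)$.

Let $\Omega$ be the set of $(r_1,r_2,z)\in V_\bbR^2\times\calF_S$ such that $r_1,r_2$ are independent and orthogonal to $z$. We claim that $\Omega$ contains no admissible arc. Along such an arc, $r_1$ and $r_2$ span a negative definite plane. The orthogonal complement of a non-degenerate plane meets the quadric $\la\omega,\omega\ra=0$ in dimension $n-2$. As these planes move in an algebraic curve, $z(t)$ lies in a proper algebraic subset of the quadric. This subset then contains a component of $\pi^{-1}(S)$. But the Zariski closure of such a component is invariant under its monodromy group, so by Lemma \ref{big} it is the whole quadric. This proves the claim.

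By Lemmas \ref{size} and \ref{PW}, for every $\eta>0$ we have
\begin{equation}\label{pairs}
\#\{x\in S\ :\ \mu(x)\leq T\}\ll T^\eta\qquad(T\geq1).
\end{equation}
The function $\mu$ is invariant under $\Aut(\bbC/k)$. Hence $x$ is algebraic and $[k(x):k]\ll\mu(x)^\eta$. Lemma \ref{MW} gives
$$\mu(x)\ll\max\{h(x),\mu(x)^\eta\}^\kappa.$$
Choose $\eta$ with $\eta\kappa\leq\min\{\eps,1/2\}$. Then $\mu(x)\ll h(x)^\kappa$. If a vector of norm at most $R$ is tangent at $x$, then Proposition \ref{height} yields $\mu(x)\ll(\log R)^\kappa$, apart from finitely many $x$. The theorem now follows from (\ref{pairs}).
\end{proof}

We return to the Igusa quartic $\calI$. It is the Baily--Borel compactification of a quotient $\calD/\Gamma$ for the lattice $M=U(2)^{\oplus2}\oplus\la-4\ra$, where $U$ now denotes the hyperbolic plane. Its interior parametrizes principally polarized abelian surfaces with a level $2$ structure, and it has fifteen $0$-dimensional cusps (see \cite{K}, \S4).

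Take $L=M^*(8)$. The Humbert surface $H_\Delta$ is the image of the hyperplanes of the primitive vectors of norm $2\Delta$, and the abelian surface at $z$ has Picard number $1+{\rm rank}\,N_z$. The projection $\pi$ is a local isomorphism outside $H_1$. We say that a curve is tangent to a Humbert surface at an interior point if it is tangent to one of the local branches.

\subsection{Corollary}\label{igusa}
{\it Let $C\subset\calI$ be an irreducible curve contained neither in the boundary nor in a Humbert surface.}

(1) {\it At all but finitely many of its points on Humbert surfaces, $C$ is transversal to every branch of the Humbert surface of least discriminant through the point. In particular, only finitely many points of tangency have Picard number $2$.}

(2) {\it The number of points at which $C$ is tangent to some $H_\Delta$ with $\Delta\leq R$ is $O((\log R)^\eps)$ for every $\eps>0$.}

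(3) {\it If $C$ is not defined over $\Qbar$, or if it passes through a $0$-dimensional cusp, then $C$ is tangent to Humbert surfaces at only finitely many points.}
\begin{proof}
Assertion (1) is Corollary \ref{shortest}. Since $\dim V=5$, the field $E$ is not a CM field, and either $E=\bbQ$ or $e=1$. The second case is impossible because the period map is not constant. So $C$ is Hodge generic, and (2) is Theorem \ref{log}.

The first case of (3) is Theorem \ref{main}~(3). For the second we use a theorem of Daw and Orr \cite{DO}: a Hodge generic curve over $\Qbar$ in the moduli space of principally polarized abelian surfaces, whose closure contains the $0$-dimensional cusp, meets the union of the special subvarieties of codimension at least two in a finite set. Hence $C$ has only finitely many points with ${\rm rank}\,N_z\geq2$, and (3) follows from (1).
\end{proof}

\subsection{Remark}
We do not know whether the set of all points of tangency is finite for every Hodge generic curve. By Corollary \ref{shortest}, this would follow from the Zilber--Pink conjecture for the curve. Conversely, it would imply a case of that conjecture. Consider a family as in Corollary \ref{K3} defined over $\bbQ$. Let $t$ be a rational point such that $Y_t$ has two line bundles over $\bbQ$ which are independent modulo the generic Picard lattice. Their obstructions lie in $H^2(Y_t,\calO)\cong\bbQ$, so some nonzero integral combination of them extends to first order. Thus the finiteness of all tangencies would imply that there are only finitely many such $t$.

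\end{document}
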